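# Smooth duality for Lie groups of polynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akbarov stated a smooth Pontryagin duality for products of abelian and compact Lie groups, and later asked for a definition of the smooth envelope that gives duality for all compactly generated Lie–Moore groups. We show that it suffices to drop one condition on his test morphisms. We then determine all compactly generated Lie groups for which the resulting duality holds with a nuclear envelope. For connected groups, duality holds exactly for the linear groups of polynomial growth. We also classify the reflexive groups for the original definition.

## 1. Introduction

### Setting

Throughout, $G$ is a compactly generated real Lie group, possibly disconnected or discrete. We write $G_0$ for its identity component and $\mathfrak g$ for its Lie algebra. We put $\ell(g)=1+|g|$, where $|g|$ is the word length for a compact generating neighbourhood. "Simply connected" includes "connected".

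Let $\mathcal E(G)=C^\infty(G)$, and let $H=\mathcal E^\star(G)$ be the convolution algebra of compactly supported distributions. Stereotype notation follows [A1]. Morphisms of algebras are continuous, unital and involutive.

For a C\*-algebra $B$ and $m\in\mathbb N^d$, put
$$B[m]=B[\tau_1,\dots,\tau_d]/(\tau_i^{m_i+1}),$$
with the $\tau_i$ central and self-adjoint. A morphism $D=\sum_kD_k\tau^k:A\to B[m]$ is *differential* if $D_k(A)$ commutes with $D_0(A)$ for all $k\ne0$ [A1, §6.1].

Fix a class of test morphisms. An *extension* of $A$ is a morphism with dense image through which every test morphism factors. The *envelope* is the extension that factors through all the others. We consider three envelopes.

| Envelope | Test morphisms |
|---|---|
| $\mathrm{Env}_{\mathcal C}$, the continuous envelope | morphisms into C\*-algebras |
| $\mathrm{Env}_{\mathcal E}$, the smooth envelope of [A1] | differential morphisms into the $B[m]$ |
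| $\mathrm{Env}_{\mathcal J}$, the *jet envelope* | all morphisms into the $B[m]$ |

Following [A1, §5.6], we call $G$ *reflexive* for $\mathrm{Env}_{\mathcal E}$ or $\mathrm{Env}_{\mathcal J}$ if:

* **(R1)** $\mathrm{Env}\,H$ is an involutive Hopf algebra for the injective stereotype tensor product $\odot$, and $H\to\mathrm{Env}\,H$ respects the structure maps;
* **(R2)** the dual map $(\mathrm{Env}\,H)^\star\to\mathcal E(G)$ is again an envelope.

### Previous results

Continuous duality holds for Moore groups, that is, groups whose irreducible unitary representations are finite-dimensional (Kuznetsova [Ku], Akbarov [A3]). A complex Lie group with finitely many components is holomorphically reflexive if and only if it is linear (Aristov [Ar1]).

The main duality theorem of [A1] asserts $\mathcal E$-reflexivity of $Z\times K$, where $Z$ is abelian and $K$ is compact. It gives the envelope as
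$$\prod_{\sigma\in\widehat K}\mathcal E(\widehat Z,\mathcal B(X_\sigma)).\tag{1}$$
The introduction of the later monograph [A4] still lists this as the best result on smooth duality. It poses the problem of defining the smooth envelope so that duality holds for all compactly generated Lie–Moore groups and extends Pontryagin duality.

The statement in [A1] needs a correction. Its proof (§6.3) tests against morphisms $u\otimes a\mapsto\Phi(u)\otimes\eta(a)$, where $\Phi$ is a Taylor expansion. These are not differential when $\eta$ is a noncommutative unitary representation and $\Phi$ has positive order. Theorem B below shows that the statement fails for $\mathrm{Env}_{\mathcal E}$, for example for $\mathbb R\times SU(2)$. Theorem A shows that it holds for $\mathrm{Env}_{\mathcal J}$, with the same formula (1), and extends far beyond Moore groups.

### New results

A Lie group is *SIN* if its adjoint representation preserves an inner product.

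**Theorem A.** *The following are equivalent.*

(a) *$G$ is $\mathcal J$-reflexive and $\mathrm{Env}_{\mathcal J}\mathcal E^\star(G)$ is a nuclear space.*

(b) *$G$ has polynomial growth, and has a closed normal simply connected nilpotent subgroup $N$ such that $G/N$ is SIN.*

*If $G/G_0$ is virtually nilpotent, nuclearity may be omitted from* (a). *For $G=Z\times K$ the envelope is* (1).

**Corollary.**

1. *Every compactly generated Lie–Moore group is $\mathcal J$-reflexive. For abelian $Z$ the dual Hopf algebra is $\mathcal E^\star(\widehat Z)$. This solves the problem posed in* [A4].
2. *Every finitely generated virtually nilpotent group is $\mathcal J$-reflexive.*
3. *A connected Lie group is $\mathcal J$-reflexive if and only if it is linear and has polynomial growth.*

**Theorem B.** *$G$ is $\mathcal E$-reflexive, in the literal sense of* [A1], *if and only if one of the following holds.*

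(I) *$G$ is a Moore group and $\mathrm{Hom}(G,\mathbb R)=0$.*

(II) *$G$ is nilpotent, and $\overline{[G,G]}$ is simply connected with Lie algebra $[G,\mathfrak g]:=\mathrm{span}\{\mathrm{Ad}(g)X-X\}$.*

Thus all simply connected nilpotent groups are reflexive for the original definition too. The group $Z\times K$ is $\mathcal E$-reflexive exactly when $Z$ is compact or $K$ is abelian.

The jet envelope still recognizes smooth manifolds. The next result strengthens the sufficiency part of the subalgebra theorem of [A1, §6.4], which extends only differential morphisms.

**Theorem C.** *Let $A$ be an involutive stereotype subalgebra of $\mathcal E(M)$. Suppose that:*

(i) *$M\to\mathrm{Spec}\,A$ is bijective, and every compact subset of $\mathrm{Spec}\,A$ is the image of a compact set;*

(ii) *at each $t\in M$, the continuous point derivations of $A$ correspond bijectively to the vectors of $T_tM\otimes\mathbb C$.*

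*Then every morphism $A\to B[m]$ extends to $\mathcal E(M)$, and $\mathrm{Env}_{\mathcal J}A=\mathrm{Env}_{\mathcal E}A=\mathcal E(M)$.*

In §7 we show that the lamplighter group, which has exponential growth, is $\mathcal J$-reflexive. So nuclearity cannot be omitted from Theorem A in general. We do not classify the $\mathcal J$-reflexive groups with non-nuclear envelope.

## 2. Envelopes as Fréchet completions

**Lemma 1.** *Let $\iota:A\to E$ be a morphism with dense image in a Fréchet algebra. Suppose every test morphism $\varphi$ extends to a morphism $\bar\varphi$ on $E$, and the seminorms $\|\bar\varphi(\cdot)\|$ define the topology of $E$. Then $\iota$ is the envelope.*

*Proof.* Let $\sigma:A\to A'$ be another extension, and write $\varphi=\varphi'\sigma$. If $\sigma(a_i)\to a'$, then every net $\varphi(a_i)$ converges, so $\iota(a_i)$ is Cauchy. Its limit defines a morphism $\upsilon:A'\to E$ with $\bar\varphi\upsilon=\varphi'$ and $\upsilon\sigma=\iota$. It is unique by density. ∎

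The point masses $\delta_g$ are total in $H$. Continuous unital homomorphisms from $H$ to a Banach algebra correspond to norm-continuous representations of $G$ [A1, §3.5].

Fix $m$ and $n$. Consider the test morphisms into algebras $B[m]$ that satisfy $\|d\varphi\|\le n$ and $\|\varphi(g)\|\le n$ for $|g|\le1$. Choose one for each resulting seminorm. Their product is a test morphism of the same class that dominates them all.

Hence the Hausdorff completion of $H$ in the test seminorms is a Fréchet algebra. By Lemma 1 it is the envelope. We denote the three completions by $\mathcal A(G)$ (for $\mathcal J$), $\mathcal A_{\mathcal E}(G)$ and $\mathcal A_{\mathcal C}(G)$.

Their stereotype duals $\mathcal K(G)\supset\mathcal K_{\mathcal E}(G)\supset\mathcal K_{\mathcal C}(G)$ are spaces of smooth functions on $G$. We call a subset of a dual *bounded* if it is equicontinuous. On bounded sets the topology is that of pointwise convergence. The continuous functionals on each dual are the elements of the corresponding completion.

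Call a norm-continuous representation on a Hilbert space $\mathcal H_1\oplus\dots\oplus\mathcal H_n$ *triangular* if it is block upper triangular with unitary diagonal blocks. Triangular matrices play a similar role in Aristov's work on another $C^\infty$-envelope [Ar2].

**Lemma 2.** *A triangular representation satisfies $\|\rho(g)\|\le C\ell(g)^{n-1}$. The seminorms $\|\rho(\cdot)\|$, with $\rho$ triangular, define the topology of $\mathcal A(G)$.*

*Proof.* Write $g$ as a product of generators, and split each matrix into its diagonal and strictly triangular parts. Terms with $n$ strictly triangular factors vanish. This gives the estimate.

If $B\subset\mathcal B(\mathcal H)$, then $B[m]$ acts on $\bigoplus_{k\le m}\mathcal H\tau^k$ by block triangular operators, with an equivalent norm. So every test morphism gives a triangular representation.

Conversely, let $\rho$ be triangular. Take variables $\tau_1,\dots,\tau_{n-1}$ of square zero, and put
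$$\tau_{ij}=\prod_{\min(i,j)\le l<\max(i,j)}\tau_l,\qquad
\varphi(g)_{ij}=\begin{cases}\tau_{ij}\,\rho(g)_{ij},&i\le j,\\ \tau_{ij}\,(\rho(g^{-1})^*)_{ij},&i\ge j.\end{cases}\tag{2}$$
The product $\tau_{ij}\tau_{jk}$ equals $\tau_{ik}$ if $j$ lies weakly between $i$ and $k$, and is zero otherwise. Hence $\varphi$ is multiplicative. Also $\varphi(g)^*=\varphi(g^{-1})$. So $\varphi$ is a test morphism, and it dominates $\rho$. ∎

If $\rho$ is unipotent, the constant term of (2) is trivial, so $\varphi$ is differential. In particular, differential morphisms separate the points of the Heisenberg group. This is a counterexample to the last theorem of [A1, §6.7].

By Hahn–Banach, the bounded subsets of $\mathcal K(G)$ are the subsets of the sets $\{f\circ\rho:\|f\|\le C\}$, with $\rho$ triangular. Direct sums, tensor products, conjugates and contragredients of triangular representations are triangular. Also, $f\otimes f'$ has norm $\|f\|\|f'\|$ on the minimal C\*-tensor product. This gives the following facts.

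* **(K1)** Sums, products, complex conjugates and inversions of bounded sets are bounded. So are their pull-backs under homomorphisms.
* **(K2)** Every bounded set lies in some $W_R(G)$. Here $W_R(G)$ consists of the smooth $u$ with
$$|X_1\cdots X_ju(g)|\le R^{j+1}\ell(g)^R$$
for all $j\ge0$ and all left-invariant fields with $\|X_i\|\le1$.
* **(K3)** Suppose $u=\int v_y\,d\mu(y)$ pointwise, where $\{v_y\}$ is bounded and pointwise continuous in $y$, and $\mu$ is a finite measure. Then $u\in\mathcal K(G)$, and $\langle a,u\rangle=\int\langle a,v_y\rangle\,d\mu$ for all $a\in\mathcal A(G)$.

For (K3), check the identity on point masses and pass to the limit. The same facts hold for $\mathcal K_{\mathcal C}(G)$, with unitary representations. In $\mathcal K_{\mathcal C}(G)$, the translates of any one function form a bounded set.

For Fréchet spaces, $X\odot Y$ is the space of operators $X^\star\to Y$ with uniform convergence on equicontinuous sets. It induces the injective topology $\varepsilon$ on $X\otimes Y$. It equals $X\widehat\otimes_\varepsilon Y$ when the factors have the approximation property ([A1, §2.4], [A2, Theorem 7.21]).

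**Lemma 3.** *Suppose $\mathcal A(G)$ has the approximation property and its multiplication is $\varepsilon$-continuous; both hold if it is nuclear. Then* (R1) *holds, and the dual algebra is $\mathcal K(G)$ with pointwise operations.*

*Conversely, for either smooth envelope,* (R1) *implies that multiplication is $\varepsilon$-continuous and that products of bounded sets of functions are bounded.*

*Proof.* The map $\Delta\delta_g=\delta_g\otimes\delta_g$ satisfies $\langle\Delta a,u\otimes v\rangle=\langle a,uv\rangle$. So it is continuous exactly when products of bounded sets are bounded. By (K1), $\Delta$ and the antipode extend to $\mathcal A(G)$. The Hopf identities hold on tensor products of point masses, which are total. The converse follows from the same formula and the description of $\odot$. ∎

## 3. Proof of Theorem C

By Nachbin's theorem [A1, §4.4], $A$ is dense in $\mathcal E(M)$. Taylor expansions on compact subsets of charts are differential morphisms, and they define the topology of $\mathcal E(M)$. By Lemma 1, it remains to extend a given morphism $\varphi:A\to B[m]$.

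The closure of $\varphi_0(A)$ is an algebra $C(T)$, with $T\subset\mathrm{Spec}\,A$ compact. By (i) we may regard $T$ as a compact subset of $M$, with $\varphi_0(u)=u|_T$. By compactness there are real $u_1,\dots,u_d\in A$ such that $\Phi=(u_1,\dots,u_d)$ embeds a neighbourhood of $T$ onto a submanifold $Y\subset\mathbb R^d$. Let $p:U\to Y$ be the normal projection of a tubular neighbourhood.

*Functional calculus.* The elements $b_i=\varphi(u_i)$ are self-adjoint and commute. By Lemma 2, $e^{i\xi\cdot b}$ grows polynomially in $\xi$. So the classical formula
$$\Theta(f)=\int\hat f(\xi)e^{i\xi\cdot b}\,d\xi$$
defines a homomorphism from the Schwartz algebra into the commutative algebra $\overline{\varphi(A)}$. Its constant term is $f\circ\Phi|_T$.

Suppose $f$ has compact support disjoint from $\Phi(T)$. Then $f=fh^{|m|+1}$ for another such function $h$. Since $\Theta(h)$ has zero constant term, $\Theta(f)=0$. Thus $\Theta$ is supported in $\Phi(T)$. It therefore defines a continuous unital homomorphism on $\mathcal E(U)$, with $\Theta(x_i)=b_i$.

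Put $\psi(f)=\Theta(f\circ\Phi^{-1}\circ p)$ for $f\in\mathcal E(M)$. We claim that $\psi=\varphi$ on $A$.

*Comparison.* The constant terms agree. Suppose the claim fails, and take $k$ of least total degree such that $\delta=\varphi_k-\psi_k$ is nonzero on $A$. For $c\in B[m]$ and $u\in A$, the $\tau^k$-coefficients of $c\,(\varphi-\psi)(u)$ and $(\varphi-\psi)(u)\,c$ are $c_0\delta(u)$ and $\delta(u)c_0$. Consequently $\delta$ is a derivation over $\varphi_0$, with values in the commutant $F$ of $C(T)$ in $B$.

Let $\omega$ be a pure state of $F$. Since $C(T)$ is central in $F$, there is $t\in T$ with $\omega(cx)=c(t)\omega(x)$ for $c\in C(T)$ and $x\in F$. So $\omega\delta$ is a point derivation at $t$. By (ii) it is a complex tangent vector $X$.

Let $\Pi(x)$ be the orthogonal projection onto $T_{p(x)}Y$. Then $\Pi(x)(x-p(x))=0$ on $U$. Also $\Theta(x_i-p_i)=(\varphi-\psi)(u_i)$. Apply $\Theta$ to the first identity, take the $\tau^k$-coefficient, and apply $\omega$. This gives
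$$\Pi(\Phi(t))\,d\Phi(X)=0.$$
But $d\Phi(X)$ is tangent to $Y$, so $X=0$. Pure states separate the points of $F$, so $\delta=0$, a contradiction. Finally, $\psi$ is involutive by density. ∎

## 4. Structural lemmas

### Polynomial coordinates

Let $\mathcal R(G)$ be the algebra of coefficients of finite-dimensional triangular representations. Let $L=L(G)$ be the common kernel of all norm-continuous unitary representations.

We use Losert's theorem [Lo, Theorem 2 and the preceding remarks]. If $G$ has polynomial growth, there is a homomorphism $j:G\to\widetilde N\rtimes\widetilde K$ with compact kernel and closed cocompact image. Here $\widetilde N$ is simply connected nilpotent and $\widetilde K$ is compact.

**Lemma 4.** *Let $G$ have polynomial growth.*

1. *There is a real $w\in\mathcal R(G)$ with $\ell\le Cw$.*
2. *Let $N\subset L$ be a closed simply connected nilpotent subgroup. There is a smooth map $r:G\to N$ with $r(xg)=x\,r(g)$ for $x\in N$, such that $P\circ r\in\mathcal R(G)$ for every polynomial $P$ on $N$.*

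*Proof.* Write $j(g)=\nu(g)\kappa(g)$, with $\nu(g)\in\widetilde N$ and $\kappa(g)\in\widetilde K$. Weight the exponential coordinates of $\widetilde N$ by the lower central series. Let $\mathcal P_d$ be the space of polynomials of weighted degree at most $d$.

This finite-dimensional space is invariant under $\widetilde N\rtimes\widetilde K$, and $\widetilde N$ acts trivially on $\mathcal P_d/\mathcal P_{d-1}$. With a $\widetilde K$-invariant inner product, the representation is triangular. Hence $P\circ\nu\in\mathcal R(G)$ for every polynomial $P$ on $\widetilde N$.

(1) Take $w=1+\|\log\nu\|^2$. The estimate holds because $j$ is a quasi-isometry and $\exp X$ has word length $O(1+\|X\|)$.

(2) The map $j$ is injective on $N$, because $N$ has no nontrivial compact subgroup. By Peter–Weyl, $\kappa(N)=1$. So we may identify $N$ with a closed connected subgroup of $\widetilde N$. A weak Malcev basis through its Lie algebra gives a left $N$-equivariant polynomial diffeomorphism $N\times\mathbb R^e\to\widetilde N$ with polynomial inverse [CG, §1.2]. Let $r(g)$ be the $N$-component of $\nu(g)$. ∎

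### SIN groups

Let $Q$ be a compactly generated SIN Lie group. By the Freudenthal–Weil theorem, $Q_0=V\times K$, with $V$ a vector group and $K$ compact. We extend functions on $Q_0$ by zero to $Q$. Put $e_\xi(v)=e^{i\xi\cdot v}$ and
$$\mathcal T=\mathrm{span}\{e_\xi\otimes t\},\qquad
\mathcal B_0=\mathrm{span}\{f\otimes t:\ \hat f\in C_c^\infty\},\qquad t\in\mathrm{Trig}(K).$$

A norm-continuous unitary representation of $Q_0$ induces a norm-continuous representation of $Q$, as observed in [Ku]. Indeed, its conjugates have uniformly bounded differentials.

So for compact $\Omega$ and fixed $t$, the set $\{e_\xi\otimes t:\xi\in\Omega\}$ is bounded in $\mathcal K_{\mathcal C}(Q)$. By (K3), $\mathcal B_0\subset\mathcal K_{\mathcal C}(Q)$.

The translates of the functions in $\mathcal B_0$ vanish at infinity, have no common zero, and separate points and tangent vectors. In particular they generate the topology of $Q$, and $L(Q)=1$.

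**Lemma 5.** *For every $G$, the group $L$ is connected and is the smallest closed normal subgroup with SIN quotient. If a triangular representation $\rho$ has injective differential, then $L$ is simply connected nilpotent and $\rho|_L$ is injective.*

*Proof.* If $G/N$ is SIN, then $L(G/N)=1$, so $L\subset N$. A finite direct sum gives a norm-continuous unitary $\pi$ with $\ker d\pi=\mathfrak l$. Then $\|d\pi(X)\|$ is an invariant norm on $\mathfrak g/\mathfrak l$. Hence $G/L_0$ is SIN, and $L=L_0$.

The operators in $d\rho(\mathfrak l)$ are strictly block triangular. If $d\rho$ is injective, then $\mathfrak l$ is nilpotent and $X\mapsto\rho(\exp X)$ is injective on $\mathfrak l$. The remaining assertions follow. ∎

The next lemma is the main estimate.

**Lemma 6.** *Let $Q$ be SIN and of polynomial growth, and fix $R$. There are a finite positive Radon measure $\mu$ on $Q$ and a bounded family in $\mathcal K(Q)$ of the form*
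$$v_y(g)=\sum_{i=1}^nP_i(g)\,\beta_i(y^{-1}g),\qquad P_i\in\mathcal R(Q),\quad\beta_i\in\mathcal B_0,\tag{3}$$
*such that every $u\in W_R(Q)$ has a representation*
$$u=\int_Qh_u(y)\,v_y\,d\mu(y),\qquad |h_u|\le1,\quad \mathrm{supp}\,h_u=\mathrm{supp}\,u.\tag{4}$$
*In particular, $W_R(Q)$ is bounded in $\mathcal K(Q)$.*

*Proof.* Fix $g\in Q$. By Taylor's formula, $v\mapsto u(gv)$ extends to an entire function bounded by $C_g(1+\|\mathrm{Re}\,v\|)^Re^{R\|\mathrm{Im}\,v\|}$. By the Paley–Wiener–Schwartz theorem, its spectrum lies in the ball of radius $R$.

The $j$-th power of the Casimir operator of $K$, applied to $x\mapsto u(gx)$, is bounded by $C_g(R^2\dim K)^j$. So this function involves only a finite set $F$ of $K$-types, which depends only on $R$.

Choose $f$ with $\hat f\in C_c^\infty$ such that convolution with $f$ is the identity on that spectral ball. Put $\beta=f\otimes\sum_{\sigma\in F}(\dim\sigma)\,\mathrm{tr}\,\sigma$. Then
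$$u(g)=\int_{Q_0}u(gz)\beta(z^{-1})\,dz=\int_Qu(y)\beta(y^{-1}g)\,dy.$$

Take $w$ from Lemma 4. By polynomial growth, $d\mu=R\,\ell^Rw^{-s}\,dy$ is finite for a large integer $s$. Put $v_y(g)=w(y)^s\beta(y^{-1}g)$ and $h_u=u/(R\ell^R)$. This gives (4).

Since $w^s\in\mathcal R(Q)$, there is a finite expansion $w(gz^{-1})^s=\sum_iP_i(g)P_i'(z)$ with $P_i,P_i'\in\mathcal R(Q)$. Substituting $z=y^{-1}g$ gives (3), with $\beta_i=P_i'\beta$.

On $V\times K$, each element of $\mathcal R(Q)$ is a sum of terms $p(v)e_\xi(v)t(x)$, with $p$ a polynomial and $\xi$ real. Hence $\mathcal R(Q)\mathcal B_0\subset\mathcal B_0$, and so $\beta_i\in\mathcal B_0$. The translates of each $\beta_i$ form a bounded set. By (K1), $\{v_y\}$ is bounded. The last assertion follows from (K3). ∎

**Lemma 7.** *Let $Q$ be SIN with $Q/Q_0$ amenable. Conditions* (i) *and* (ii) *of Theorem C hold for $A=\mathcal K_{\mathcal C}(Q)$. They hold for $A=\mathcal K(Q)$ if $Q$ is discrete or has polynomial growth.*

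*Proof.* We first show that $\mathcal T$ is dense in $1_{Q_0}A$. This is trivial for discrete $Q$.

A norm-continuous unitary representation of $V\times K$ factors through $C(\Omega)\otimes\bigoplus_{\sigma\in F}\mathcal B(X_\sigma)$, with $\Omega$ compact and $F$ finite. So each element of $1_{Q_0}\mathcal K_{\mathcal C}(Q)$ is a finite sum of integrals $\int_\Omega e_\xi\otimes t\,d\nu(\xi)$. Density follows from (K3) and Hahn–Banach.

In the polynomial growth case, a continuous functional vanishing on $\mathcal T$ vanishes on $\mathcal B_0$ by (K3). It then vanishes on $1_{Q_0}A$ by (4), because $v_y\in\mathcal B_0$ for $y\in Q_0$.

Now let $\chi$ be a continuous involutive character of $A$. By amenability, $1$ is the pointwise limit of a bounded net of finitely supported coefficients of the regular representation of $Q/Q_0$. Hence $\chi(1_{yQ_0})=1$ for some $y$. After a translation, we may assume $y=e$.

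The map $\xi\mapsto\chi(e_\xi\otimes1)$ is a continuous unitary character, so it is evaluation at a point of $V$. By Tannaka duality, $t\mapsto\chi(1\otimes t)$ is evaluation at a point of $K$. By density, $\chi$ is an evaluation. Since $A$ generates the topology of $Q$, (i) follows.

A continuous point derivation $\partial$ at $e$ kills the idempotent $1_{Q_0}$, so $\partial u=\partial(1_{Q_0}u)$. The map $\xi\mapsto\partial(e_\xi\otimes1)$ is additive and continuous, hence linear. Point derivations of $\mathrm{Trig}(K)$ are tangent vectors [A1, §3.5]. Density and translation give (ii). ∎

## 5. Proof of Theorem A

### (b) implies (a)

By Lemma 5, $L$ is a closed connected subgroup of $N$, so we may take $N=L$. Let $q:G\to Q=G/N$ be the quotient map. The group $Q$ is SIN and has polynomial growth. Take $r$ from Lemma 4. By equivariance, $(r,q):G\to N\times Q$ is a diffeomorphism.

Let $\rho$ be triangular. It is unipotent on $N$, so $\rho(x)=\sum_\alpha p_\alpha(x)b_\alpha$ for $x\in N$. Here the sum is finite, the $p_\alpha$ are polynomials and the $b_\alpha$ are operators. For $\|f\|\le1$ put
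$$u_{\alpha,f}(g)=f\big(b_\alpha\,\rho(r(g)^{-1}g)\big)=\sum_\gamma p_\gamma(r(g)^{-1})\,f(b_\alpha b_\gamma\rho(g)).$$

The second expression shows that these functions form a bounded set. The first shows that they are $N$-invariant. The estimates (K2) descend to $Q$: lift the vector fields, and choose coset representatives of least length. So the $u_{\alpha,f}$ lie in a single $W_R(Q)$, and
$$f\circ\rho=\sum_\alpha(p_\alpha\circ r)\,u_{\alpha,f}.\tag{5}$$

By Lemma 6 and (K3),
$$\|\rho(a)\|\le\sum_\alpha\int_Q\big|\langle a,(p_\alpha\circ r)(v_y\circ q)\rangle\big|\,d\mu(y)\qquad(a\in\mathcal A(G)).\tag{6}$$
Thus every continuous seminorm is dominated by an integral of $|\langle a,\cdot\rangle|$ against a finite Radon measure on an equicontinuous set. This is Pietsch's criterion for nuclearity [Pi, 4.1.5]. Lemma 3 now gives (R1).

By (5), $\mathcal K(G)$ is generated by the polynomials on $N$ and by $\mathcal K(Q)$, pulled back along $(r,q)$. The involutive characters and point derivations of the polynomial algebra are points and tangent vectors of $N$. Lemma 7 gives the same for $\mathcal K(Q)$. Together these functions generate the topology of $G$ and separate tangent vectors. So Theorem C applies to $\mathcal K(G)$, which proves (R2).

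For $G=Z\times K$, Lemma 6 shows that the $W_R(G)$ form a fundamental system of bounded sets. Write $Z=\mathbb R^a\times\mathbb Z^b\times(\text{compact})$. By the Paley–Wiener–Schwartz theorem, Fourier series and Peter–Weyl, the $W_R(G)$ correspond to a fundamental system of equicontinuous sets in $\mathcal E^\star(\widehat Z)\otimes\mathrm{Trig}(K)$. This space is the dual of (1). Hence the Fourier transform identifies $\mathcal A(G)$ with (1).

### (a) implies (b)

By (R2), $\mathcal K(G)$ is dense in $\mathcal E(G)$. So some triangular $\rho$ has injective differential, and Lemma 5 provides the subgroup $N=L$. The identity $d\rho(\mathrm{Ad}(g)X)=\rho(g)\,d\rho(X)\,\rho(g)^{-1}$ gives
$$\|\mathrm{Ad}(g)\|\le C\ell(g)^c.\tag{7}$$

Let $\Gamma=G/G_0$. The regular representation gives a continuous map $\mathcal A(G)\to\ell^2(\Gamma)$ that sends $\delta_g$ to the basis vector at $gG_0$. By nuclearity it has the form $\sum_ic_i\langle\cdot,u_i\rangle\xi_i$, with $\sum|c_i|<\infty$, $\|\xi_i\|\le1$ and $\{u_i\}$ bounded.

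Let $\Gamma_n$ be the ball of radius $n$ in $\Gamma$. Each $\gamma\in\Gamma_n$ has a lift $g$ with $|g|\le n$, and $1=\sum_ic_iu_i(g)\xi_i(\gamma)$. Sum over $\gamma$, and use (K2) and Cauchy–Schwarz. This gives
$$\#\Gamma_n\le Cn^R(\#\Gamma_n)^{1/2}.$$
So $\Gamma$ has polynomial growth. (Jolissaint proved the analogous implication for spaces of rapidly decreasing functions; see [CGW].) By Gromov's theorem [Gr], $\Gamma$ is virtually nilpotent. Nuclearity is used only in this step.

It remains to show that $G$ has polynomial growth. By (7), all eigenvalues of $\mathrm{Ad}$ have modulus one. By the Guivarc'h–Jenkins theorem [Gu, Je], $G_0$ has polynomial growth.

Give $G_0$ a left-invariant Riemannian metric. Generate $G$ by its unit ball and a finite symmetric set $S$. By (7), every element of length at most $n$ has the form $sx$. Here $s$ is a word of length at most $n$ in $S$, and $x\in G_0$ satisfies $d(e,x)\le n^{O(1)}$.

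Suppose two such words $s,s'$ have the same image in $\Gamma$. The group $\Gamma$ is finitely presented and has polynomial Dehn function [GHR]. By van Kampen's lemma, $s^{-1}s'$ is a product of $n^{O(1)}$ conjugates of relators by words of length $n^{O(1)}$. The relators evaluate in $G_0$, so (7) gives $d(e,s^{-1}s')\le n^{O(1)}$.

Thus the $n$-ball of $G$ is covered by $n^{O(1)}$ left translates of a ball of radius $n^{O(1)}$ in $G_0$. Hence $G$ has polynomial growth. ∎

### Proof of the Corollary

A Lie–Moore group is SIN and has a closed cocompact abelian subgroup [A1, §3.5]. If it is compactly generated, it therefore satisfies (b) with $N=1$. So does a finitely generated virtually nilpotent group. The statement about $\widehat Z$ is formula (1).

Let $G$ be connected and satisfy (b). By Lemma 4(2), some finite-dimensional representation is faithful on $L$. The quotient $G/L=V\times K$ is linear. Hence $G$ is linear.

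Conversely, let $G$ be connected, linear and of polynomial growth, and let $\mathfrak r$ be the radical of $\mathfrak g$. The ideal $[\mathfrak g,\mathfrak r]$ acts nilpotently in every finite-dimensional representation. So it integrates to a closed normal simply connected nilpotent subgroup $N$.

The Lie algebra of $G/N$ is reductive, and its adjoint eigenvalues are imaginary by the Guivarc'h–Jenkins theorem. Its semisimple part is therefore compact, and $G/N$ is SIN. ∎

## 6. Proof of Theorem B

**Lemma 8.** *Let $D:A\to B[m]$ be differential. Let $\varpi$ be an irreducible representation of the C\*-algebra generated by all the $D_k(A)$. Then either $\varpi D_k=0$ for all $k\ne0$, or $\varpi D_0$ is scalar-valued.*

*Proof.* Put $\pi=\varpi D_0$ and $\mathcal M=\pi(A)''$. The centre of $\mathcal M$ commutes with the image of $\varpi$, so $\mathcal M$ is a factor.

Suppose $\delta=\varpi D_k\ne0$, with $k\neq0$ of least degree. Then $\delta$ is a derivation over $\pi$ with values in $\mathcal M'$. Commuting $\delta(ab)$ with $\pi(a)$ gives
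$$\delta(a)\,[\pi(b),\pi(a)]=0.$$
For a factor, a product of nonzero elements of $\mathcal M'$ and $\mathcal M$ is nonzero. So $A$ is the union of the subspaces $\ker\delta$ and $\pi^{-1}(\mathbb C)$. The first is proper, so the second is all of $A$. ∎

### The case $\mathrm{Hom}(G,\mathbb R)=0$

Suppose $\varpi D_0$ is a character $\chi$, and $\delta\ne0$ is as in the proof above. Then $\chi^{-1}\delta$ is a nonzero continuous homomorphism from $G$ to the additive group of a Banach space. This is impossible. So differential morphisms have only constant terms, and $\mathcal A_{\mathcal E}(G)=\mathcal A_{\mathcal C}(G)$.

Let $G$ be a Moore group. Then $\mathcal A_{\mathcal C}(G)$ is also the continuous envelope of the measure algebra [A1, §5.4]. It satisfies (R1) by the continuous duality theorem [A3]. Lemma 7 and Theorem C give (R2).

Conversely, let $G$ be $\mathcal E$-reflexive. By (R2), $L=1$, so $G$ is SIN. Let $\pi$ be an irreducible unitary representation. The invariant Laplacian is essentially self-adjoint on smooth vectors by Nelson's theorem, and hence scalar by Schur's lemma. So $d\pi$ is bounded, and $\pi$ is norm-continuous.

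By Lemma 3, $\pi$ factors through a C\*-completion $B$ of $H$ such that
$$\Big\|\pi\Big(\sum a_ib_i\Big)\Big\|\le C\Big\|\sum a_i\otimes b_i\Big\|_{B\otimes_\varepsilon B}.$$

Suppose $\xi_1,\dots,\xi_d$ are orthonormal vectors in the space of $\pi$. The row of rank-one operators sending $\xi_1$ to $\xi_j$ has norm one. Kaplansky's density theorem, applied to $M_d(B)$, gives a row $(x_1,\dots,x_d)$ of norm at most one with $\|\pi(x_j)\xi_1\|\ge\frac12$.

Then $\sum_j|f(x_j)|^2\le\|f\|^2$ for every functional $f$, so $\|\sum x_j^*\otimes x_j\|_\varepsilon\le1$. On the other hand, $\|\pi(\sum x_j^*x_j)\|\ge d/4$. Hence $d\le4C$, and $G$ is a Moore group.

### Necessity of (II) when $\mathrm{Hom}(G,\mathbb R)\neq0$

Let $G$ be $\mathcal E$-reflexive, and let $h:G\to\mathbb R$ be a nonzero homomorphism. The morphism $1+i\tau h$, with $\tau^2=0$, is differential. So $h\in\mathcal K_{\mathcal E}(G)$.

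Suppose there is an irreducible norm-continuous unitary representation $\pi$ with $\dim\pi>1$. By Lemma 3, there are finitely many differential morphisms $D^{(i)}$ with
$$\|\pi(ha)\|\le C\max_i\|D^{(i)}(a)\|\qquad(a\in H).$$
Here $ha$ is the product of a function and a distribution.

Let $J$ be the ideal of $H$ generated by commutators. Lemma 8 implies that $D^{(i)}=D^{(i)}_0$ on $J^n$ for large $n$. Indeed, in the scalar case of that lemma, the image of $J$ has zero constant term.

The automorphisms $\alpha_t(a)=e^{ith}a$ preserve $J^n$, and $\frac d{dt}\alpha_t(a)=ih\,\alpha_t(a)$. Integration gives
$$\|\pi(\alpha_ta-a)\|\le C|t|\,p(a)\qquad(a\in J^n,\ |t|\le1).\tag{8}$$
Here $p$ is the supremum of the C\*-seminorms defined by $\pi\alpha_t$ and $D_0^{(i)}\alpha_t$ for $|t|\le1$.

In the C\*-completion for $p$, the ideals $J$ and $J^n$ have the same closure. Choose an approximate unit $e_\lambda\in J^n$ for this closure, with $p(e_\lambda)\le2$. Each $\pi\alpha_t$ is irreducible and nonzero on $J$, so $\pi\alpha_t(e_\lambda)\to1$ strongly.

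Taking $a=\delta_ge_\lambda$ in (8), we obtain $|e^{ith(g)}-1|\le2C|t|$. Hence $h$ is bounded, a contradiction.

So all norm-continuous unitary representations have commutative image, and $L=\overline{[G,G]}$. By (R2), finitely many differential morphisms have jointly injective differentials. By Lemma 5, $L$ is simply connected nilpotent, and these morphisms are jointly injective on $L$.

Each of these morphisms has nilpotent image. Indeed, after applying any $\varpi$, its values are scalar multiples of elements of $1+\mathfrak m$. Here $\mathfrak m$ is the ideal generated by the $\tau_i$, and $\mathfrak m^{|m|+1}=0$. So some term of the lower central series of $G$ lies in $L$ and in all their kernels. Therefore $G$ is nilpotent.

Finally, $\exp[G,\mathfrak g]\subset L$ is a closed normal subgroup with SIN quotient. By Lemma 5 it equals $L$. This proves (II).

### Sufficiency of (II)

Let $\pi$ be a norm-continuous unitary representation. Each $\mathrm{Ad}(g)$ is unipotent and preserves a norm on $\mathfrak g/\ker d\pi$, so it acts trivially there. Hence $L=\overline{[G,G]}$.

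Compactly generated nilpotent groups have polynomial growth [Gu]. So the proof of (b)⇒(a) applies to $G$. Since Theorem C covers both envelopes, it suffices to prove $\mathcal A_{\mathcal E}(G)=\mathcal A(G)$.

By (3) and (6), every continuous seminorm on $\mathcal A(G)$ is dominated by finitely many seminorms $\|\pi(Pa)\|$. Here $P\in\mathcal R(G)$, and $\pi$ is a norm-continuous unitary representation, necessarily with commutative image.

The diagonal blocks of a finite-dimensional triangular representation are commutative. So in a suitable basis it is upper triangular, with unitary characters on the diagonal. The Zariski closure of its image is nilpotent, and the unipotent elements of that closure form a connected normal subgroup $U$.

Let $s$ be a semisimple element of the closure. It acts on $\mathrm{Lie}(U)$ both semisimply and unipotently, so it centralizes $U$. Each conjugate of $s$ lies in $sU$, so it equals $s$ by uniqueness of the Jordan decomposition. Thus the semisimple elements are central.

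Decomposing into their joint eigenspaces, we write $P$ as a sum of terms $\chi P'$. Here $\chi$ is a unitary character and $P'$ is a coefficient of a unipotent representation.

Let $\varphi$ be the morphism (2) for that unipotent representation. Its constant term is trivial, and $\chi\pi$ has commutative image. So $\chi\pi\otimes\varphi$ is differential. It dominates $\|\pi(\chi P'a)\|$, which finishes the proof. ∎

## 7. A reflexive group of exponential growth

**Proposition 9.** *The group $\Gamma=\Lambda\rtimes\mathbb Z$, where $\Lambda=\bigoplus_{\mathbb Z}\mathbb Z/2$, is $\mathcal J$-reflexive.*

*Proof.* For $g=(x,j)$, let $I(g)=[p,q]$ be the smallest integer interval containing $0$, $j$ and $\mathrm{supp}\,x$. Put $n(g)=\#I(g)$. Then $\ell(g)\le Cn(g)$. Write $\Lambda_I$ for the subgroup of elements supported in $I$.

*The function $n$ lies in $\mathcal K(\Gamma)$.* The cosets of the groups $\Lambda_{(-\infty,k]}$, ordered by inclusion, form a tree. The element $g$ moves the base vertex by $2q-j$. On the mirror tree it moves the base vertex by $j-2p$. The sum of these displacements is $2n(g)-2$.

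Each displacement function has the form $\|b(g)\|^2$, where $b$ is the standard cocycle for the orthogonal representation $\pi$ on oriented edges. It is therefore a coefficient of the triangular representation
$$g\mapsto\begin{pmatrix}1&b(g)^*\pi(g)&\frac12\|b(g)\|^2\\0&\pi(g)&b(g)\\0&0&1\end{pmatrix}.$$

*The topology of $\mathcal A(\Gamma)$.* Partition $\Gamma$ into finite cells $S$ according to the value of $(j,I)$. There are at most $n^2$ cells with $n(S)=n$. Each $1_S$ is a signed sum of at most four indicators of cosets of subgroups. So $\{1_S\}$ is bounded in $\mathcal K_{\mathcal C}(\Gamma)$. By (K1), the seminorms
$$\|a\|_s=\sup_S\,n(S)^s\,\|1_Sa\|_{C^*(\Gamma)}$$
are continuous on $\mathcal A(\Gamma)$.

Conversely, let $0,j\in I$. A triangular $\rho$ is bounded by a polynomial in $\#I$ on the finite group $\Lambda_I$. Averaging the inner product over $\Lambda_I$ gives
$$\|\rho(a)\|\le C(\#I)^c\,\|a\|_{C^*(\Gamma)}\quad\text{if }\mathrm{supp}\,a\subset\Lambda_I\times\{j\}.\tag{9}$$
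Summing over cells shows that the $\|\cdot\|_s$ define the topology. The finite-rank projections $a\mapsto1_Sa$ then give the approximation property.

*Multiplication.* Write $1_Sa_i=f_i\delta_{(0,j)}$ and $1_{S'}b_i=f_i'\delta_{(0,j')}$, with $f_i,f_i'\in\mathbb C[\Lambda]$. For $\chi\in\widehat\Lambda$, let $\chi'$ be its shift by $j$. Then
$$\Big\|\sum_i(1_Sa_i)(1_{S'}b_i)\Big\|_{C^*}=\sup_\chi\Big|\sum_i\hat f_i(\chi)\hat f_i'(\chi')\Big|\le n(S)^{-s}n(S')^{-s}\Big\|\sum_ia_i\otimes b_i\Big\|_{\varepsilon,s}.$$
The last norm is the injective norm built from $\|\cdot\|_s$.

Apply (9) with $\#I\le n(S)+n(S')$, and sum over $S$ and $S'$ with $s$ large. This shows that multiplication is $\varepsilon$-continuous, so Lemma 3 gives (R1). Since $\Gamma$ is discrete and amenable, Lemma 7 and Theorem C give (R2). ∎
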